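\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[margin=1.1in]{geometry}
\newcommand{\1}{\mathds{1}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\de}{{\rm d}}
\newcommand{\Poi}{{\rm Poi}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On concavity and extremality for the number of solutions\\
of random satisfiability formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be the number of solutions of a random $k$-SAT formula. We prove that
the limit of $(1/n)\log Z$ is a concave function of the clause density, so that
the concentration theorem of Abbe and Montanari has no exceptional densities.
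This follows from an inequality at finite $n$: among all positively correlated
ways of choosing the variables of a clause, the uniform choice maximizes $Z$ in
the Laplace transform order.

We also bound the fractional moments of $Z$ when the variables of a clause have
a \emph{completely arbitrary} joint distribution and the signs are fair. The
bound shows that no such model of $3$-SAT is satisfiable above density $4.397$.
For every $k\ge3$ and every density at least $2^{k+1}$, the uniform model attains
it on the exponential scale. This gives an explicit formula for the growth rate
of the number of satisfiable formulas.

The proofs use a reflection identity for random signs, and a procedure that
cuts the variables out of the formula one at a time.
\end{abstract}

\section{Introduction and main results}

The two most basic questions about random $k$-satisfiability ($k$-SAT) are
whether a formula with $n$ variables and $\alpha n$ clauses has a solution, and
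how many solutions it has. Abbe and Montanari \cite{AM} proved that
$(1/n)\log Z$ converges to a constant $\phi(\alpha)$, the entropy, provided that
the probability of being unsatisfiable decays a little faster than $1/\log n$.
They had to exclude a countable set of densities, at which $\phi$ might jump.

The picture has since become much more complete. Carenini \cite{Car} proved that
a limiting threshold $\as(k)$ exists for every $k\ge3$, and another proof is in
\cite{OAI}. Panchenko \cite{PanMP,Pan} proved the M\'ezard--Parisi formula and
expressed $\as(k)$ through it. Achlioptas and Vorobyev \cite{AV} identified
$\as(k)$ with the survey propagation prediction for all $k\geq 3$, extending the
large-$k$ theorem of Ding, Sly and Sun \cite{DSS}. In particular
$\as(3)=4.2667\ldots$

The upper bounds in these works on the formula and on the value of the threshold
come from the interpolation method \cite{GT,FL}. That method needs the variables
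of a clause to be chosen uniformly, or at least in a way that makes a certain
function convex. Many other choices have been proposed, in order to model
uneven frequencies \cite{FKRSS}, communities \cite{BBS} or spatial structure
\cite{BFGLR}. We call the joint law of the $k$ variables of a clause the
\emph{geometry} of the model. The signs will always be independent and fair.
We are guided by the following question:
\begin{equation}\label{eq:question}
\text{\emph{Can any geometry make a formula more satisfiable than the uniform one?}}
\end{equation}

We prove three things.
\begin{enumerate}
\item For positively correlated geometries the answer is no, for every $n$, every
number of clauses, and for the number of solutions as well as for their existence
(Theorem~\ref{thm:compare}). It follows that the entropy $\phi$ is concave, the
MAX-SAT energy is convex, and the large deviation rate of satisfiability is
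convex (Theorem~\ref{thm:concave}).
\item For arbitrary geometries we prove an explicit bound on $\E Z^s$,
$0\le s\le1$ (Theorem~\ref{thm:universal}). It limits the threshold of every
geometry to $4.397$ for $k=3$, and to $\as(k)+o_k(1)$ for large $k$.
\item For $\alpha\ge2^{k+1}$ the uniform model attains this bound
(Theorem~\ref{thm:sharp}). In that range the answer to \eqref{eq:question} is no
for every geometry, on the exponential scale.
\end{enumerate}

We fall short of a full answer to \eqref{eq:question}. We expect that no geometry
has a threshold above $\as(k)$, but for geometries that are not positively
correlated we do not prove this. For $k=3$ the interval between $4.2667$ and
$4.397$ is left open.

The difficulty with concavity is that the usual interpolation joins two systems
of the same density. If the densities differ, it produces a formula in which some
variables are more frequent than others. We remove this imbalance with a Fourier
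identity in the signs. The difficulty with arbitrary geometries is that the
remainder of the interpolation has no definite sign. We therefore do not
interpolate. We replace one variable at a time by independent constants, and show
that each replacement costs a bounded factor, whatever the rest of the formula is.

Several ingredients come from earlier work. Lemma~\ref{lem:interp} is the
interpolation of \cite{FL,AM,BGT}, written for Laplace transforms. Splitting the
clauses of a variable by sign is also used in the deletion estimates described
in \cite{Pan}. Lemma~\ref{lem:mono} is a classical inequality from percolation
\cite[Theorem 2.38]{Gri}. For the uniform model, the case $s=0$ of
Theorem~\ref{thm:universal} corresponds to the one-step bound of \cite{FL} with
a constant survey, and the value $4.396$ appears in the physics calculation
\cite{FLRZ}. The new point is that the bound holds for every geometry. The proof
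of Theorem~\ref{thm:sharp} counts covers, as in \cite{MMW,CP,AV}. The rigidity of
dense satisfiable formulas that it exploits was studied in \cite{CKV}. For
Gaussian spin glasses, concavity in the variances is known, both for the Parisi
formula \cite{AC} and in finite volume (see \cite{LR}). Our argument does not use
Gaussian tools.

\section{Random $k$-SAT}

Throughout, $k\ge2$ is fixed and logarithms are natural.

\begin{definition}
A \emph{geometry} is a probability measure $\nu$ on $[n]^k$. The formula
$F(\nu,m)$ consists of $m$ independent clauses. Each clause draws its $k$
variables from $\nu$ and gives each of its $k$ positions an independent fair
sign. When $\nu$ is uniform on $[n]^k$ we write $F(n,m)$.
\end{definition}

The model $F(n,m)$ is that of \cite[Section 3]{AM}. We denote by $Z(F)$ the number
of solutions of $F$, and by $V(F)$ the least number of clauses that an assignment
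violates. For $\theta\in(0,1]$ let
\[
Z_\theta(F)=\sum_{\sigma\in\{-1,1\}^n}(1-\theta)^{\#\{\text{clauses violated by }\sigma\}},
\]
so that $Z_1=Z$. We abbreviate $Z(F(n,m))$ to $Z(n,m)$, and similarly for $V$ and
$Z_\theta$. By convention $Z^0=\1\{Z\ge1\}$.

Let $\alpha^*$ be the supremum of the $\alpha$ for which
$\pp\{Z(n,\lfloor\alpha n\rfloor)=0\}=O((\log n)^{-1-\e})$ for some $\e>0$. We use
two known results. By \cite[Theorem 4]{AM}, there is a countable set $\mathcal C$
such that
\begin{equation}\label{eq:AM}
\frac1n\log Z(n,\lfloor\alpha n\rfloor)\longrightarrow\phi(\alpha)
\quad\text{in probability}
\end{equation}
for all $\alpha\in[0,\alpha^*)\setminus\mathcal C$. By \cite{BGT}, the limit
$e(\alpha)=\lim_n\E V(n,\lfloor\alpha n\rfloor)/n$ exists for all $\alpha\geq 0$.

\begin{thm}\label{thm:concave}
\begin{itemize}
\item[(a)] The limit \eqref{eq:AM} exists for every $\alpha\in[0,\alpha^*)$, and
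$\phi$ is continuous and concave on this interval.
\item[(b)] The function $e$ is convex on $[0,\infty)$.
\item[(c)] For each $s\in[0,1]$ the limit
$\Lambda_s(\alpha)=\lim_n\frac1n\log\E Z(n,\lfloor\alpha n\rfloor)^s$ exists and is
concave on $[0,\infty)$.
\end{itemize}
\end{thm}

\begin{remark}
Carenini's estimate verifies the criterion of \cite{AM} for every $k\ge3$; see the
account in \cite{Pan}. We keep $\alpha^*$ in the statement so that part (a) relies
on \cite{AM} alone. Since $\phi(0)=\log2$ and $\phi\ge0$, concavity gives
$\phi(\alpha)\ge(1-\alpha/\alpha^*)\log2$. The existence of $\Lambda_0$ was shown
in \cite{BGT}.
\end{remark}

Theorem~\ref{thm:concave} comes from a comparison between geometries. For
nonnegative random variables, write $X\preceq Y$ if $\E e^{-tX}\ge\E e^{-tY}$ for
all $t>0$. This is the Laplace transform order. For bounded variables it implies
$\E\Phi(X)\le\E\Phi(Y)$ when $\Phi(z)$ is $z^s$ with $0\le s\le1$, or $\log(1+z)$.
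The same holds for $\log z$ if the variables are bounded away from zero. To see
this, let $t\to0$ or $t\to\infty$ for $s=1$ or $s=0$, and otherwise use
\[
z^s=c_s\int_0^\infty\frac{1-e^{-tz}}{t^{1+s}}\,\de t,\qquad
\log z=\int_0^\infty\frac{e^{-t}-e^{-tz}}{t}\,\de t .
\]

\begin{definition}
A geometry $\nu$ is \emph{positively correlated} if there is a probability measure
$w$ on $[n]$ such that $\nu(A^k)\ge w(A)^k$ for all $A\subseteq[n]$. It is a
\emph{mixture} if $\nu=\int w_z^{\otimes k}\,\pi(\de z)$ for some probability
measure $\pi$ and probability measures $w_z$ on $[n]$.
\end{definition}

By Jensen's inequality every mixture is positively correlated, with
$w=\int w_z\,\pi(\de z)$. Examples are models in which a clause first picks a
community or a location $z$, and then samples its variables independently with
arbitrary weights depending on $z$.

\begin{thm}\label{thm:compare}
For every positively correlated geometry $\nu$ on $[n]^k$, every $m$ and every
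$\theta\in(0,1]$,
\[
Z_\theta(F(\nu,m))\preceq Z_\theta(n,m).
\]
\end{thm}

In particular $F(\nu,m)$ is at most as likely to be satisfiable as $F(n,m)$. By
\cite[Theorem 1.1]{Pan}, it is therefore unsatisfiable with high probability when
$k\ge3$ and $m/n\to\alpha>\as(k)$. The theorem is proved in
Section~\ref{sec:compare} by combining two lemmas.

\begin{lemma}\label{lem:interp}
If $\nu(A^k)\ge w(A)^k$ for all $A$, then
$Z_\theta(F(\nu,m))\preceq Z_\theta(F(w^{\otimes k},m))$.
\end{lemma}

\begin{lemma}\label{lem:reflect}
Let $w'$ be obtained from $w$ by replacing two weights $w(u),w(v)$ with their
average. Then $Z_\theta(F(w^{\otimes k},m))\preceq Z_\theta(F(w'^{\otimes k},m))$.
\end{lemma}

We turn to arbitrary geometries. These include $k$-partite models, and random
samples from the edges of any fixed hypergraph. For $s\in[0,1]$ and
$x\in(0,1/2]$ define
\[
\Psi_s(x)=\sup_{0<p\le1}\Big\{(1-2x)\log p+\log\big(2-(2-2^s)p\big)\Big\}.
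\]
For $s=0$ and $x<1/2$ the supremum is attained at $p=(1-2x)/(1-x)$, and
\[
\Psi_0(x)=(1-2x)\log(1-2x)-2(1-x)\log(1-x).
\]

\begin{thm}\label{thm:universal}
Let $\nu$ be any geometry, and let $\nu_0$ be the probability under $\nu$ that the
$k$ variables are distinct. For all $m\ge1$, $s\in[0,1]$ and $x\in(0,1/2]$,
\[
\E Z(F(\nu,m))^s\le e\sqrt m\;e^{n\Psi_s(x)}\,(1-\nu_0x^k)^m .
\]
\end{thm}

The proof is in Section~\ref{sec:cut}. Taking $s=0$, and applying Markov's
inequality when $s>0$, we obtain the following.

\begin{coro}\label{cor:universal}
Consider any sequence of geometries with $\nu_0\to1$, and let $m/n\to\alpha$. The
formula is unsatisfiable with high probability if
\[
\alpha>r_k:=\inf_{0<x\le1/2}\frac{\Psi_0(x)}{-\log(1-x^k)} .
\]
For every $s\in(0,1]$, $x\in(0,1/2]$ and $\e>0$, with high probability
$\frac1n\log Z\le\frac1s\big[\Psi_s(x)+\alpha\log(1-x^k)\big]+\e$.
\end{coro}

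\begin{remark}
The choice $x=0.41$ gives $r_3<4.397$. The choice $1-2x=2^{-k-1}$ gives
\[
r_k\le2^k\log2-\tfrac12(1+\log2)+O(k^22^{-k}),
\]
which is $\as(k)+o_k(1)$ by \cite{CP}. These two terms can also be reached by
counting locally maximal solutions \cite{DB,KKKS}, so the gain over that method is
at fixed $k$. For uniform $3$-SAT it gives about $4.64$.
\end{remark}

Our last result shows that Theorem~\ref{thm:universal} is sharp at high density.
It is proved in Section~\ref{sec:sharp}.

\begin{thm}\label{thm:sharp}
Let $k\ge3$ and $\alpha\ge2^{k+1}$. Then
\[
\lim_{n\to\infty}\frac1n\log\pp\{Z(n,\lfloor\alpha n\rfloor)\ge1\}
=\min_{0<x\le1/2}\big\{\Psi_0(x)+\alpha\log(1-x^k)\big\}.
\]
Hence no sequence of geometries with $\nu_0\to1$ is satisfiable with a larger
exponential rate than the uniform one.
\end{thm}

Multiplying the probability by $(2n)^{km}$ gives the number of satisfiable lists of
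$m=\lfloor\alpha n\rfloor$ clauses, up to a factor $e^{o(n)}$. We have not optimized
the constant $2^{k+1}$.

\section{A wider family of random CSP's}

Theorems~\ref{thm:concave}(a) and \ref{thm:compare} extend to the constraint
satisfaction problems (CSP's) of \cite[Section 3]{AM} that have random signs. Let
$\mu$ be a distribution on functions $\varphi:\{-1,1\}^k\to\{0,1\}$. A constraint
draws $\varphi$ from $\mu$ and $(i_1,\dots,i_k)$ from the geometry, and requires
$\varphi(\sigma_{i_1},\dots,\sigma_{i_k})=1$. We make two assumptions.

\medskip\noindent{\bf S.} \emph{Sign symmetry.} The law $\mu$ is unchanged when any
one argument of $\varphi$ is negated.

\medskip\noindent{\bf H2.} \emph{Convexity.} For each $\ell\ge1$ the function
\[
\Gamma_\ell(P)=\E\prod_{r=1}^\ell\big(1-\varphi(Y_1^r,\dots,Y_k^r)\big)
\]
is convex in the probability measure $P$ on $\{-1,1\}^\ell$. Here $\varphi\sim\mu$,
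and $Y_1,\dots,Y_k$ are independent samples from $P$.

\medskip
Both hold for $k$-SAT, for $k$-NAE-SAT, and for $k$-XOR-SAT with $k$ even
\cite[Lemmas 3 and 4]{AM}. These problems also satisfy hypothesis H1 of \cite{AM}.
Under H1 and H2, \cite[Theorem 4]{AM} gives \eqref{eq:AM} outside a countable set,
with $\alpha^*$ defined for the problem at hand.

\begin{thm}\label{thm:csp}
Under S and H2, the conclusion of Theorem~\ref{thm:compare} holds for every mixture
$\nu$. If H1 holds as well, then so does Theorem~\ref{thm:concave}(a).
\end{thm}

\section{Proofs}

\subsection{An inequality for monotone events: A reminder}

The following is \cite[Theorem 2.38]{Gri}, in a form with unequal probabilities. We
include its short proof.

\begin{lemma}\label{lem:mono}
Let $L$ be a finite measure on a finite set, and let $\mathcal D$ be a family of
subsets that is closed under taking subsets. Let $N_L$ be the set of points that
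occur in a Poisson process of intensity $L$. Then, for $0<\kappa\le1$,
\[
\pp\{N_{\kappa L}\in\mathcal D\}\ge\pp\{N_L\in\mathcal D\}^{\kappa}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=1/\kappa$ and induct on the number of points. The case of the empty set
is trivial. Fix a point. It is absent from $N_{\kappa L}$ with some probability $r$,
and from $N_L$ with probability $r^\gamma$. Let $A\ge B$ be the probabilities of
$\{N_{\kappa L}\in\mathcal D\}$ given that the point is absent and present,
respectively. By induction,
$\pp\{N_L\in\mathcal D\}\le r^\gamma A^\gamma+(1-r^\gamma)B^\gamma$. With $d=(1-r)B$,
convexity of $z\mapsto z^\gamma$ gives
\[
(rA+d)^\gamma-(rA)^\gamma\ge(rB+d)^\gamma-(rB)^\gamma=(1-r^\gamma)B^\gamma .
\]
Thus $\pp\{N_L\in\mathcal D\}\le(rA+d)^\gamma=\pp\{N_{\kappa L}\in\mathcal D\}^\gamma$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:interp}, Lemma \ref{lem:reflect} and Theorem \ref{thm:compare}}
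\label{sec:compare}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
We change the geometry of one clause at a time. Fix the formula $G$ formed by the
other clauses, and write $Z_\theta(G)=\sum_\sigma g(\sigma)$ with $g\ge0$ the weight
of an assignment. Let $U_C(\sigma)$ be the indicator that $\sigma$ violates the
clause $C$. Then
$Z_\theta(G\wedge C)=Z_\theta(G)-\theta\sum_\sigma g(\sigma)U_C(\sigma)$, so
\begin{equation}\label{eq:expand}
\E_Ce^{-tZ_\theta(G\wedge C)}=e^{-tZ_\theta(G)}\sum_{\ell\ge0}\frac{(t\theta)^\ell}{\ell!}
\sum_{\sigma^1,\dots,\sigma^\ell}\ \prod_{r=1}^\ell g(\sigma^r)\;
\E_C\prod_{r=1}^\ell U_C(\sigma^r).
\end{equation}
For $\ell\ge1$, let $A$ be the set of variables on which $\sigma^1,\dots,\sigma^\ell$
all agree. The last expectation is $2^{-k}\nu(A^k)$ if $C$ has geometry $\nu$, and
$2^{-k}w(A)^k$ if it has geometry $w^{\otimes k}$. All coefficients in
\eqref{eq:expand} are nonnegative. Hence the change from $\nu$ to $w^{\otimes k}$
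does not increase the Laplace transform.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reflect}]
We may assume $w(u)+w(v)>0$. Under a product geometry the $km$ positions receive
independent literals. Let $D$ be the set of positions whose variable is $u$ or $v$.
Condition on $D$ and on the literals in all other positions. The law of these data
is the same under $w$ and $w'$.

For $i\in D$, let $\epsilon_i\in\{-1,1\}$ be the sign at position $i$. Let $\xi_i=1$
if its variable is $u$, and $\xi_i=-1$ if it is $v$. These random variables are
conditionally independent, the $\epsilon_i$ are fair, and
\[
\E\xi_i=\rho:=\frac{w(u)-w(v)}{w(u)+w(v)} .
\]
For $y\in\{-1,1\}^D$, let $h(y)$ be the partition function of the variables other
than $u,v$ when the literal at each $i\in D$ is given the value $y_i$. This function
depends only on the data on which we conditioned. The four values of
$(\sigma_u,\sigma_v)$ give
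\[
Z_\theta=h(\epsilon)+h(-\epsilon)+h(\epsilon\xi)+h(-\epsilon\xi),
\]
where $\epsilon\xi$ is the coordinatewise product. Set $f(y)=e^{-t(h(y)+h(-y))}$ and
expand $f(y)=\sum_{S\subseteq D}\hat f(S)\prod_{i\in S}y_i$. Since $f$ is even,
$\hat f(S)=0$ when $|S|$ is odd. The conditional expectation of $e^{-tZ_\theta}$ is
therefore
\[
\E f(\epsilon)f(\epsilon\xi)=\sum_{|S|\text{ even}}\hat f(S)^2\rho^{|S|}\ge\hat f(\emptyset)^2 .
\]
The right side is the value at $\rho=0$, which corresponds to $w'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
By Lemma~\ref{lem:interp} we may take $\nu=w^{\otimes k}$. Apply
Lemma~\ref{lem:reflect} repeatedly to a largest and a smallest weight. Each step
lowers $\sum_iw(i)^2$ by half the square of their difference, so the weights
converge to the uniform ones. The Laplace transform is a polynomial in $w$, and we
pass to the limit.
\end{proof}

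\subsection{Proofs of Theorem \ref{thm:concave} and Theorem \ref{thm:csp}}

Take disjoint blocks of variables of sizes $n_1,\dots,n_L$, with $\sum_in_i\le n$.
Let a clause pick block $i$ with probability $q_i$, and then pick its variables
uniformly in that block. This geometry is a mixture, and variables outside the
blocks only increase the partition function. Theorem~\ref{thm:compare} gives
\begin{equation}\label{eq:blocks}
\prod_{i=1}^LZ_\theta(n_i,M_i)\preceq Z_\theta(n,m),
\end{equation}
where $(M_i)$ is multinomial with parameters $m$ and $(q_i)$, and the factors are
independent given $(M_i)$. The blocks may have different densities.

\begin{proof}[Proof of Theorem \ref{thm:concave}]
(a) Let $\alpha_1<\alpha<\alpha_2$ lie in $(0,\alpha^*)\setminus\mathcal C$. Choose
$\gamma\in(0,1)$ with $\bar\alpha:=\gamma\alpha_1+(1-\gamma)\alpha_2>\alpha$. Apply
\eqref{eq:blocks} with $\theta=1$, $m=\lfloor\alpha n\rfloor$,
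$n_1=\lfloor\gamma n\rfloor$, $n_2=n-n_1$ and $q_1=\gamma\alpha_1/\bar\alpha$. With
high probability $M_i\le\alpha_in_i$ for $i=1,2$. Adding clauses can only decrease
$Z$. So by \eqref{eq:AM}, with high probability the left side of \eqref{eq:blocks}
is at least
\[
\exp\{n\gamma\phi(\alpha_1)+n(1-\gamma)\phi(\alpha_2)-o(n)\}.
\]
On the right side, $\frac1n\E\log(1+Z(n,m))\to\phi(\alpha)$ by bounded convergence.
Taking $\Phi(z)=\log(1+z)$ we get
$\phi(\alpha)\ge\gamma\phi(\alpha_1)+(1-\gamma)\phi(\alpha_2)$. Now let $\gamma$
increase until $\bar\alpha=\alpha$.

Thus $\phi$ is concave on a dense subset of $(0,\alpha^*)$, and it extends to a
continuous concave function on that interval. Any $\alpha$ in the interval lies
between non-exceptional densities that are arbitrarily close to it. Monotonicity of
$Z$ then gives \eqref{eq:AM} at $\alpha$. Finally, a satisfiable formula with
$\alpha n$ clauses has at least $2^{(1-k\alpha)n}$ solutions, because of its unused
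variables. Hence $\phi(0+)=\log2=\phi(0)$.

(b) Take $\theta=1-e^{-\beta}$ and $\Phi(z)=\log z$ in \eqref{eq:blocks}, divide by
$\beta$, and let $\beta\to\infty$. With two blocks,
\[
\E V(n,m)\le\E V(n_1,M_1)+\E V(n_2,M_2).
\]
Given $\alpha=\gamma\alpha_1+(1-\gamma)\alpha_2>0$, choose $m,n_1,n_2$ as above and
$q_1=\gamma\alpha_1/\alpha$. Then $\E|M_i-\alpha_in_i|=O(\sqrt n)$, and one clause
changes $V$ by at most one. Hence
$e(\alpha)\le\gamma e(\alpha_1)+(1-\gamma)e(\alpha_2)$.

(c) Put $b(n,m)=\log\E Z(n,m)^s$. A new clause multiplies $Z$ by $1-u$, where
$u\in[0,1]$ has conditional mean $2^{-k}$. Since $(1-u)^s\ge1-u$,
\begin{equation}\label{eq:lip}
\log(1-2^{-k})\le b(n,m+1)-b(n,m)\le0 .
\end{equation}
Let $m_1,\dots,m_L\ge1$ have sum $m$, and take $q_i=m_i/m$ in \eqref{eq:blocks}. A
multinomial vector is a vector of independent Poisson variables conditioned on its
sum. So the probability that $M_i=m_i$ for all $i$ is at least
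$\prod_i\pp\{\Poi(m_i)=m_i\}\ge\prod_i(e\sqrt{m_i})^{-1}$. This gives
\begin{equation}\label{eq:super}
b(n,m)\ge\sum_{i=1}^L\big[b(n_i,m_i)-\log(e\sqrt{m_i})\big].
\end{equation}
Fix $n_0$, and use $L=\lfloor n/n_0\rfloor$ blocks of size $n_0$ with
$m_0=\lfloor\alpha n_0\rfloor+2$ clauses each. For large $n$ we have
$Lm_0\ge\alpha n$. Hence \eqref{eq:lip} and \eqref{eq:super} give
\[
\liminf_{n\to\infty}\frac{b(n,\lfloor\alpha n\rfloor)}n
\ge\frac{b(n_0,\lfloor\alpha n_0\rfloor)}{n_0}-O\Big(\frac{\log n_0}{n_0}\Big).
\]
Taking the upper limit in $n_0$ shows that $\Lambda_s(\alpha)$ exists. Concavity
follows from \eqref{eq:lip} and from \eqref{eq:super} with two blocks of sizes
$\lfloor\gamma n\rfloor$ and $n-\lfloor\gamma n\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:csp}]
Let $\nu=\int w_z^{\otimes k}\pi(\de z)$ and $w=\int w_z\,\pi(\de z)$. Identity
\eqref{eq:expand} still holds. Let $P_z$ be the law of
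$(\sigma_i^1,\dots,\sigma_i^\ell)$ when $i\sim w_z$. The last expectation in
\eqref{eq:expand} is $\int\Gamma_\ell(P_z)\pi(\de z)$ under $\nu$, and
$\Gamma_\ell(\int P_z\pi(\de z))$ under $w^{\otimes k}$. By H2 the first is at least
the second, which replaces Lemma~\ref{lem:interp}.

By S, we may multiply every argument of every constraint by an independent fair sign
without changing the law of the instance. The proof of Lemma~\ref{lem:reflect} then
applies once we also condition on the functions $\varphi$. The proofs of
Theorem~\ref{thm:compare} and Theorem~\ref{thm:concave}(a) are unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}\label{sec:cut}

We first let the number of clauses be $\Poi(\lambda)$, and prove
\begin{equation}\label{eq:poisson}
\E Z^s\le\exp\{n\Psi_s(x)-\lambda\nu_0x^k\}.
\end{equation}
Discard the clauses that repeat a variable. This can only increase $Z$.

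To \emph{cut} a variable means to replace each of its literals, independently, by the
constant `false' with probability $x$ and by the constant `true' otherwise. Let
$Z^{(j)}$ be the number of solutions, in the remaining $n-j$ variables, after the
variables $1,\dots,j$ have been cut. Then $Z^{(0)}=Z$, while $Z^{(n)}$ is the
indicator that no clause consists of $k$ false constants. Thus
$\E(Z^{(n)})^s=e^{-\lambda\nu_0x^k}$, and it suffices to show
\begin{equation}\label{eq:step}
\E(Z^{(v-1)})^s\le e^{\Psi_s(x)}\,\E(Z^{(v)})^s\qquad(1\le v\le n).
\end{equation}

After $v-1$ cuts the clauses still form a Poisson process on a finite set. Condition
on the clauses that do not contain $v$. Each other clause contains $v$ exactly once,
and we call the rest of that clause its \emph{stub}. The stubs form a Poisson process
of some intensity $L$, independent of the conditioning. The sign of $v$ in each
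clause is fair and independent of the stub.

For a set $N$ of stubs, let $G(N)$ be the number of assignments of $v+1,\dots,n$ that
satisfy the conditioned clauses and all stubs in $N$. The function $G$ is
nonincreasing. Each value of $\sigma_v$ leaves the stubs of one sign to be satisfied,
and cutting $v$ leaves those whose literal was made false. Hence
\[
Z^{(v-1)}=G(N_+)+G(N_-),\qquad Z^{(v)}=G(W),
\]
where $N_+$ and $N_-$ are independent Poisson processes of intensity $L/2$, and $W$ is
a Poisson process of intensity $xL$.

For $a\ge b\ge0$ we have
\begin{equation}\label{eq:maxmin}
(a+b)^s\le a^s+(2^s-1)b^s .
\end{equation}
This is clear for $s=0$. For $s>0$, the function $y\mapsto(1+y^{1/s})^s$ is convex, so
it lies below its chord on $[0,1]$, and we take $y=(b/a)^s$.

Let $p(t)=\pp\{G(N_+)^s>t\}$. The larger of $G(N_+)^s$ and $G(N_-)^s$ exceeds $t$ with
probability $2p(t)-p(t)^2$, and the smaller with probability $p(t)^2$. By
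\eqref{eq:maxmin} and the definition of $\Psi_s$,
\[
\E\big(G(N_+)+G(N_-)\big)^s\le\int_0^\infty\big(2p(t)-(2-2^s)p(t)^2\big)\de t
\le e^{\Psi_s(x)}\int_0^\infty p(t)^{2x}\,\de t .
\]
The family $\{N:G(N)^s>t\}$ is closed under taking subsets. Lemma~\ref{lem:mono} with
$\kappa=2x$ gives $p(t)^{2x}\le\pp\{G(W)^s>t\}$. The last integral is therefore at most
$\E G(W)^s$. Averaging over the conditioning proves \eqref{eq:step}, and hence
\eqref{eq:poisson}.

Finally, the left side of \eqref{eq:poisson} is at least
$e^{-\lambda}\frac{\lambda^m}{m!}\E Z(F(\nu,m))^s$. Choose $\lambda=m/(1-\nu_0x^k)$ and
use $m!\le e\sqrt m\,(m/e)^m$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The uniform geometry has $\nu_0=1-O(1/n)$. So Theorem~\ref{thm:universal} gives the upper
bound for every $x$, and we need a matching lower bound for one $x$. For $a\ge2k$ set
\[
p=e^{-a},\qquad x=\frac{1-p}{2-p},\qquad f=1-2x,\qquad
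\lambda=\frac{2a}{kx^{k-1}},\qquad\alpha=\lambda(1-x^k).
\]
Note that $f=p(1-x)$, $x=(1-p)(1-x)$ and $2x\ge1-p$. At $a=2k$ we have
$\alpha=4(1-x^k)/x^{k-1}\le2^{k+1}$, because
$(2x)^{k-1}\ge1-(k-1)e^{-2k}\ge1-x^k$. Also $\alpha\to\infty$ as $a\to\infty$. By
continuity, every $\alpha\ge2^{k+1}$ arises from some $a\ge2k$, which we now fix.

Let $F$ be a uniform formula with $\Poi(\lambda n)$ clauses. We first show that
\begin{equation}\label{eq:lower}
\pp\{Z(F)\ge1\}\ge\exp\{n(\Psi_0(x)-\lambda x^k)-o(n)\}.
\end{equation}

Consider partial assignments $\tau\in\{-1,1,*\}^n$ with exactly $N=\lfloor2xn\rfloor$
\emph{frozen} variables, meaning variables with $\tau_i\neq*$. The other variables are
\emph{free}. A random literal is true, false or free under $\tau$ with probabilities
$x,x,f$, up to errors $O(1/n)$. These rounding errors contribute only $o(n)$ to the
exponents below, and we suppress them. Fix $\e>0$. Call $\tau$ \emph{good} if the
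following hold.
\begin{itemize}
\item[(i)] Every clause with no true literal has at least two free literals.
\item[(ii)] Form a multigraph on the free variables by joining the first two free
positions of each clause that has no true literal and at least two free ones. This
multigraph is a forest, with no loops or multiple edges.
\item[(iii)] Every frozen variable \emph{supports} a clause, that is, it provides the
true literal of a clause whose other $k-1$ literals are false.
\item[(iv)] Flipping any set of more than $\e n$ frozen variables violates a clause that
has no free literal and at least one true literal under $\tau$.
\end{itemize}
Conditions (i), (ii), and the pair (iii)--(iv) concern three disjoint classes of clauses.
They are therefore independent.

\medskip\noindent\emph{The probability of being good.}
Condition (i) has probability
\[
\exp\{-\lambda n(x^k+kfx^{k-1})\}=\exp\{-n(\lambda x^k+2af)\}.
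\]
In (ii) the number of edges is Poisson with mean at most
$\lambda n\binom k2f^2(1-x)^{k-2}$, and the endpoints are independent and uniform among
the $fn$ free variables. The average degree is at most
\[
\lambda k(k-1)f(1-x)^{k-2}=\frac{2a(k-1)p}{(1-p)^{k-1}}\le\frac{a^2e^{-a}}{1-ae^{-a}/2}<1 ,
\]
where we used $a\ge2k\ge6$. A subcritical random multigraph is a forest with probability
bounded away from zero. The frozen variables support independent $\Poi(a)$ numbers of
clauses, so (iii) has probability $(1-p)^N$.

We claim that, given (iii), condition (iv) holds with high probability. Flip a set $S$ of
$\delta N$ frozen variables, and put $y=(1-\delta)^{k-1}$. A clause supported by a variable
of $S$ stays satisfied with probability $1-y$. Given (iii), all clauses supported by that
variable stay satisfied with probability $(e^{a(1-y)}-1)/(e^a-1)$. Next consider clauses
with no free literal and at least two true literals. The number of these that become
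violated is an independent Poisson variable of mean
\[
\lambda nx^k\big[1-(1-\delta)^k-k\delta y\big]=\frac{Na}k\big[1-(1-\delta)^k-k\delta y\big].
\]
Let $H$ be the binary entropy function. The expected number of sets of size $\delta N$ whose
flip violates none of these clauses is at most $e^{Ng(\delta)+o(n)}$, where
\[
g(\delta)=H(\delta)-\frac ak\big(1-(1-\delta)^k\big)+\delta\log\frac{1-e^{-a(1-y)}}{1-e^{-a}} .
\]
If $\delta\ge1/(2k)$, the last term is nonpositive and
$g(\delta)\le\log2-2(1-e^{-1/2})<0$. If $0<\delta\le1/(2k)$, we use
\[
H(\delta)\le\delta\log\frac e\delta,\qquad 1-(1-\delta)^k\ge0.78\,k\delta,\qquad
\frac{1-e^{-a(1-y)}}{1-e^{-a}}\le\frac{a(k-1)\delta}{1-p}\le\frac{a^2\delta}2 .
\]
These give $g(\delta)\le\delta\,[\log(ea^2/2)-0.78\,a]<0$, since $a\ge6$. Thus $g$ is
continuous and negative on $(0,1]$, and the claim follows by a union bound.

There are $\exp\{n(-2x\log x-f\log f)+o(n)\}$ choices of $\tau$. The expected number of good
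$\tau$ is therefore $e^{nR+o(n)}$, where
\[
R=-2x\log x-f\log f-\lambda x^k-2af+2x\log(1-p).
\]
Substituting $-a=\log f-\log(1-x)$ and $1-p=x/(1-x)$ gives $R=\Psi_0(x)-\lambda x^k$.

\medskip\noindent\emph{A formula has few good $\tau$.}
Suppose that $\tau$ is good. By (ii), the free variables can be assigned so that each edge
of the forest has exactly one true literal. The opposite assignment of the free variables has
the same property. By (i), we obtain two solutions $\sigma,\sigma'$ of $F$ that extend $\tau$
and differ at every free variable.

Let $\tau'$ also be good. By (iv) for $\tau'$, each of $\sigma,\sigma'$ disagrees with $\tau'$
on at most $\e n$ of the variables frozen in $\tau'$. Hence at most $2\e n$ variables are free
in $\tau$ and frozen in $\tau'$. Equally many are frozen in $\tau$ and free in $\tau'$. At most
$\e n$ variables are frozen to opposite values. So $\tau'$ differs from $\tau$ in at most
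$5\e n$ coordinates.

It follows that an unsatisfiable formula has no good $\tau$, and that any formula has at most
$e^{c(\e)n}$ of them, where $c(\e)\to0$ as $\e\to0$. Thus
$\pp\{Z(F)\ge1\}\ge e^{n(R-c(\e))+o(n)}$. Letting $\e\to0$ proves \eqref{eq:lower}.

\medskip\noindent\emph{A fixed number of clauses.}
Write $\pp\{Z(n,m)\ge1\}=\kappa_m\,e^{n\Psi_0(x)}(1-x^k)^m$. Since $\alpha=\lambda(1-x^k)$,
inequality \eqref{eq:lower} says that
\[
\sum_m\pp\{\Poi(\alpha n)=m\}\,\kappa_m\ge e^{-o(n)} .
\]
By Theorem~\ref{thm:universal}, $\kappa_m\le e\sqrt m\,e^{O(m/n)}$ for $m\geq 1$, and clearly
$\kappa_0\le1$. For each $\eta>0$, the terms with $|m-\alpha n|>\eta n$ therefore have an
exponentially small sum. Hence $\kappa_m\ge e^{-o(n)}$ for some $m$ within $\eta n$ of
$\alpha n$. By \eqref{eq:lip} with $s=0$,
\[
\Lambda_0(\alpha)\ge\Psi_0(x)+\alpha\log(1-x^k)-O(\eta).
\]
Letting $\eta\to0$ completes the proof. \qed

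\end{document}
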